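# Asymptotic maximality of real planes on projective complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer, in the logarithmic scale, Fulton's question of how many solutions can be real for linear subspaces of any fixed dimension on complete intersections. The maximal number of real $(k-1)$-planes is logarithmically equivalent to the number of complex ones, uniformly over all multidegrees for which the latter is finite. For bounded degrees the two numbers differ by at most a polynomial factor, and for intersections of quadrics they coincide. We also find the logarithmic asymptotics of the maximal number of components of the real Fano variety of a hypersurface of large degree.

> *The question of how many solutions of real equations can be real is still very much open, particularly for enumerative problems.*
>
> W. Fulton

## 1. Introduction

### 1.1. Phenomenon of maximality

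The number of real solutions of an enumerative problem depends on the data, and one wants to know both ends of its range. For linear subspaces on hypersurfaces of odd degree, the lower end is controlled by signed counts. These were evaluated for lines by Finashin and Kharlamov [FK1] and by Okonek and Teleman [OT], and for 3-planes in [FK2]. For lines, the signed count grows as the square root of the complex count, in the logarithmic scale.

The upper end is the subject of Fulton's question [F1]. All solutions can be real for the conics tangent to five conics [RTV] and for Schubert problems on Grassmannians [V], [MTV]. In these problems the conditions can be specialized one at a time. The condition of lying on a hypersurface has high codimension and does not split in this way. Sottile [So, §3.1] asked how many of the 2875 lines on a quintic threefold can be real, and Brazelton [Br] recently showed by a certified computer search that all of them can. We know of no general result for subspaces of higher dimension.

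Fix $k\ge2$. For a multidegree $\mathbf d=(d_1,\dots,d_s)$ with all $d_r\ge2$, put
$$
N_d=\binom{d+k-1}{k-1},\qquad N=\sum_r N_{d_r},\qquad \mathcal B_{\mathbf d}=\prod_r d_r^{\,N_{d_r}} .
$$
Call $\mathbf d$ *admissible* if $N=km$ for an integer $m$ and $\mathbf d\ne(2)$. Then a generic complete intersection of multidegree $\mathbf d$ in $P^{m+k-1}$ contains a finite positive number $\mathcal N^{\mathbb C}_{\mathbf d}$ of $(k-1)$-planes [DM]. These are the *Fano problems* of [HK]. Let $\mathcal N^{\max}_{\mathbf d}$ be the largest number of real $(k-1)$-planes on a generic real complete intersection of this type. By Bézout's theorem,
$$
\mathcal N^{\max}_{\mathbf d}\le \mathcal N^{\mathbb C}_{\mathbf d}\le \mathcal B_{\mathbf d}. \tag{1.1}
$$

**Theorem 1.1.** *For each $k\ge2$, as $N\to\infty$ over all admissible multidegrees,*
$$
\log \mathcal N^{\max}_{\mathbf d}\sim\log \mathcal N^{\mathbb C}_{\mathbf d}\sim\log\mathcal B_{\mathbf d}.
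$$
*Moreover, the following estimates hold.*

1. *For hypersurfaces of admissible degree $d\ge3k^2$,*
$$
\Big(\frac d{6k}\Big)^{N}\le \mathcal N^{\max}_{d}\le \mathcal N^{\mathbb C}_{d}\le d^{N}.
$$
2. *For each $D$ there is $C=C(k,D)$ such that, whenever all $d_r\le D$,*
$$
\mathcal N^{\max}_{\mathbf d}\ge N^{-C}\,\mathcal B_{\mathbf d}\ge N^{-C}\,\mathcal N^{\mathbb C}_{\mathbf d}.
$$

There is no restriction on the parity of $k$ or of the degrees.

**Corollary 1.2.** *For fixed $k$ and admissible $d\to\infty$, both $\log\mathcal N^{\max}_d$ and $\log\mathcal N^{\mathbb C}_d$ are equal to*
$$
\frac{1}{(k-1)!}\,d^{k-1}\log d+O(d^{k-1}).
$$

### 1.2. Examples, applications, and related results

For 3-planes on hypersurfaces of odd degree, the signed count has logarithm $\frac1{12}d^3\log d+O(d^3)$ by [FK2]. Corollary 1.2 gives $\frac16d^3\log d+O(d^3)$ for the maximal real count. So the ratio of these two logarithms tends to $\frac12$. The complex half of the corollary is the conjecture of [FK2, §2.6]; for lines it follows from Zagier's expansion in [GM].

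For 3-planes on intersections of $s$ cubics, considered in [FK2, §5.1], there are at most $3^{20s}$ complex solutions. By Theorem 1.1(2), at least $3^{20s}/(20s)^C$ of them can be real.

These hypersurfaces and complete intersections are far from typical. For instance, the average number of real lines on a random hypersurface grows, in the logarithmic scale, only as the square root of the complex number [BLLP].

For quadrics, Fulton's question has an exact answer.

**Theorem 1.3.** *If $\mathbf d=(2,\dots,2)$ is admissible, then $\mathcal N^{\max}_{\mathbf d}=\mathcal N^{\mathbb C}_{\mathbf d}$, for every $k$.*

When the planes come in families, our construction gives a statement of Harnack type.

**Theorem 1.4.** *Let $d\ge3k^2$ and $km\ge N_d$. There is a smooth real hypersurface of degree $d$ in $P^{m+k-1}$ whose variety of $(k-1)$-planes is smooth and has at least $(d/8k)^{km}$ real connected components. No real hypersurface of degree $d$ gives more than $(2d)^{km}$ components.*

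We do not decide whether $\mathcal N^{\max}_{\mathbf d}=\mathcal N^{\mathbb C}_{\mathbf d}$ when some degree exceeds 2.

The basic devices we use are classical. Products of linear forms give multihomogeneous systems with only real solutions [MM]. Small parameters are used as in Viro's patchworking (see [St]). The weights in Section 4 are of the kind used for Gröbner degenerations of Grassmannians [HSS].

The difficulty here is that the $N$ equations of a plane are coefficients of the same few forms, so they cannot be chosen independently. We give two ways of decoupling them, one for a form of large degree and one for many forms of equal degree.

### 1.3. The content

Section 2 sets up the equations. Sections 3 and 4 contain the two constructions, and Section 5 combines them to prove Theorem 1.1. Theorems 1.3 and 1.4 are proved in Section 6.

### 1.4. Conventions

We write $e_1,\dots,e_k$ for the standard basis of $\mathbb Z^k$ and $\mathbf 1=e_1+\dots+e_k$. The norm $\|\cdot\|$ is the maximum norm. We put
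$$
A_d=\{\alpha\in\mathbb Z^k_{\ge0}:\ \alpha_1+\dots+\alpha_k=d\},
$$
so that $|A_d|=N_d$. A zero of a square system is *simple* if the Jacobian determinant does not vanish there. We use repeatedly that finitely many simple real zeros survive any sufficiently small real perturbation of the coefficients.

## 2. Planes in an affine chart

### 2.1. The equations

Use coordinates $u_1,\dots,u_k,y_1,\dots,y_m$ on $P^{m+k-1}$. A $k\times m$ matrix $Y$ with rows $Y_1,\dots,Y_k$ defines the plane $y=\sum_i u_iY_i$. For a form $f$ of degree $d$, write
$$
f\Big(u,\sum_i u_iY_i\Big)=\sum_{\alpha\in A_d}F_\alpha(f;Y)\,u^\alpha .
$$
The planes of this chart on $\{f_1=\dots=f_s=0\}$ are the solutions of
$$
F_\alpha(f_r;Y)=0,\qquad 1\le r\le s,\quad \alpha\in A_{d_r}. \tag{2.1}
$$
The equations coming from $f_r$ have degree at most $d_r$. Since any finite set of planes lies in one such chart, this gives (1.1).

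We need the following result of Debarre and Manivel [DM, Theorem 2.1]. If $\mathbf d\ne(2)$ and $km\ge N$, then the scheme of $(k-1)$-planes on a generic complete intersection is non-empty and smooth of dimension $km-N$.

**Lemma 2.1.** *Let $\mathbf d$, $\mathbf d'$ be admissible.*

1. *$\mathcal N^{\max}_{\mathbf d}$ is the largest number of simple real zeros of (2.1), over all real forms $f_r$.*
2. *$\mathcal N^{\max}_{\mathbf d}\ge1$.*
3. *The concatenated multidegree satisfies $\mathcal N^{\max}_{(\mathbf d,\mathbf d')}\ge\mathcal N^{\max}_{\mathbf d}\,\mathcal N^{\max}_{\mathbf d'}$.*

*Proof.* (1) Simple real zeros survive a perturbation that makes the forms generic. Conversely, the real planes of a generic real complete intersection are simple zeros in a suitable real chart.

(2) Consider the forms for which $Y=0$ solves (2.1). The Jacobian determinant at $Y=0$ is a real polynomial in their coefficients. It is non-zero by the result of Debarre and Manivel, so it is non-zero at some real point.

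(3) Take two systems with the same variables $u$ and disjoint sets of variables $y$. Then (2.1) is the product of the two systems. ∎

We call polynomials $(G_\alpha(Y))_{\alpha\in A_d}$ a *model of degree $d$* if there are real forms $f_\varepsilon$ of degree $d$ and constants $c_\alpha(\varepsilon)\neq0$ such that
$$
c_\alpha(\varepsilon)F_\alpha(f_\varepsilon;Y)\longrightarrow G_\alpha(Y)\qquad(\varepsilon\to0)
$$
coefficientwise. By Lemma 2.1(1), the number of simple real zeros of a system made of models of degrees $d_1,\dots,d_s$ is a lower bound for $\mathcal N^{\max}_{\mathbf d}$.

### 2.2. Products of affine functions

Consider a family of square systems in which each equation is either linear or a product of affine factors. Assume that all the linear parts depend linearly on some real parameters, and that the constant terms of the factors are further independent parameters.

A *selection* is a choice of one factor in each product. It determines a square linear system. We call it *regular* if this system is non-degenerate for some value of the parameters.

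**Lemma 2.2.** *For generic real parameters, the number of simple real zeros is at least the number of regular selections.*

*Proof.* For generic parameters, each regular selection has a unique solution, and it is real. This solution does not depend on the constant terms of the unselected factors, so generically none of them vanishes there. Hence it is a simple zero of the whole system, and different selections give different zeros. ∎

## 3. Forms of large degree

### 3.1. The gap of a monomial

The *gap* $\mu(\alpha)$ of $\alpha\in\mathbb Z^k_{\ge0}$ is its largest entry minus its second largest entry. It is zero if the maximum is attained twice. If $\mu(\alpha)>0$, let $i(\alpha)$ be the position of the maximum.

Call $\alpha\in A_d$ *dominant* if $\mu(\alpha)\ge3$, and *central* otherwise. Put
$$
K=\{\beta\in A_{d-1}:\mu(\beta)\le1\}.
$$
The central elements of $A_d$ are exactly the sums $\beta+e_i$ with $\beta\in K$. Indeed, adding $e_i$ raises the gap by at most 1. Conversely, subtracting 1 from a maximal entry of a central $\alpha$ leaves a gap of at most 1. So for central $\alpha$ the set
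$$
I(\alpha)=\{i:\alpha-e_i\in K\}
$$
is non-empty.

**Lemma 3.1.** *For each dominant $\alpha$, let $P_\alpha(y)$ be a real polynomial of degree at most $\mu(\alpha)-1$. For each $\beta\in K$, let $\lambda_\beta(y)$ be a real linear form. Then*
$$
G_\alpha=P_\alpha(Y_{i(\alpha)})\quad(\alpha\text{ dominant}),\qquad
G_\alpha=\sum_{i\in I(\alpha)}\lambda_{\alpha-e_i}(Y_i)\quad(\alpha\text{ central})
$$
*is a model of degree $d$.*

*Proof.* For dominant $\alpha$, with $i=i(\alpha)$ and $\mu=\mu(\alpha)$, put
$$
T_\alpha=u^\alpha P_\alpha(y/u_i).
$$
This is a form of degree $d$, because $\alpha_i\ge\mu$. After the substitution $y=\sum_l u_lY_l$, its coefficient at $u^\alpha$ is $P_\alpha(Y_i)$.

Any other exponent $\alpha'$ that occurs arises from $\alpha$ by moving $t$ units from position $i$ to other positions, where $1\le t\le\mu-1$. We claim that $\mu(\alpha')<\mu$.

- If position $i$ is still maximal, then $\mu(\alpha')\le\mu-t$.
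- Otherwise the largest entry of $\alpha'$ is at most $\alpha_i-\mu+t$, and the second largest is at least $\alpha_i-t$. So $\mu(\alpha')\le2t-\mu\le\mu-2$.

Now take
$$
f_\varepsilon=\sum_{\alpha\text{ dominant}}\varepsilon^{\mu(\alpha)}T_\alpha+\varepsilon^2\sum_{\beta\in K}\lambda_\beta(y)u^\beta .
$$
The second sum contributes only to central exponents. By the claim,
$$
\varepsilon^{-\max(\mu(\alpha),2)}F_\alpha(f_\varepsilon;Y)\longrightarrow G_\alpha
$$
for every $\alpha$. ∎

### 3.2. Statistics of the gap

Put
$$
\Pi(d)=\prod_{\alpha\in A_d\text{ dominant}}(\mu(\alpha)-1).
$$

**Lemma 3.2.** *Let $d\ge3k^2$. Then $\Pi(d)\ge(d/6k)^{N_d}$, and $A_d$ has at most $(k-1)N_d/k^2$ central elements.*

*Proof.* Let $1\le t\le d$. Add $t$ to the first maximal entry of an element of $A_{d-t}$. This defines an injection of $A_{d-t}$ into $\{\alpha\in A_d:\mu(\alpha)\ge t\}$. So the proportion of $\alpha\in A_d$ with $\mu(\alpha)\ge t$ is at least
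$$
\frac{N_{d-t}}{N_d}=\prod_{i=1}^{k-1}\frac{d-t+i}{d+i}\ge\Big(1-\frac td\Big)^{k-1}. \tag{3.1}
$$
Taking $t=3$ shows that the proportion of central elements is at most $3(k-1)/d\le(k-1)/k^2$.

Let $\theta\in[0,1]$ be a random variable with $\mathbb P(\theta\ge x)=(1-x)^{k-1}$. Then
$$
\mathbb E\log\theta=-\Big(1+\frac12+\dots+\frac1{k-1}\Big)\ge-\log(2k).
$$
By (3.1), the gap of a uniformly chosen $\alpha$ stochastically dominates $\lfloor d\theta\rfloor$. Since $\max(\lfloor x\rfloor-1,1)\ge x/3$ for $x\ge0$,
$$
\frac{\log\Pi(d)}{N_d}\ge\mathbb E\log\frac{d\theta}{3}\ge\log\frac d{6k}. \qquad∎
$$

### 3.3. Counting the solutions

Divide the forms of a multidegree $\mathbf d$ into *large* and *small* ones, where all large forms have degree at least $3k^2$. Write $N=N'+N''$ for their respective contributions to $N$.

For a large form, use the model of Lemma 3.1. For a small form of degree $d$, take
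$$
f=\sum_{\beta\in A_{d-1}}\lambda_\beta(y)u^\beta .
$$
We call all its equations central and put $I(\alpha)=\{i:\alpha_i>0\}$. They are then given by the same formula as the central equations of Lemma 3.1. The forms $\lambda_\beta$ are chosen separately for each $f_r$.

For a dominant equation, put $I(\alpha)=\{i(\alpha)\}$. Thus each of the $N$ equations $E$ has a non-empty set $I(E)$ of allowed rows.

**Lemma 3.3.** *Assume that $km\ge N$ and $N'\ge k^2N''$. One can assign distinct entries $Y_{i(E),j(E)}$ to the equations $E$, with $i(E)\in I(E)$, and choose the forms $\lambda_\beta$, so that the following $km$ linear forms are independent:*

- *the central equations;*
- *the entries assigned to the dominant equations;*
- *the unassigned entries.*

*Proof.* Distribute each equation evenly over its allowed rows. The sets $I(E)$ are equivariant under permutations of $\{1,\dots,k\}$, so each row receives total weight $N/k\le m$. By Hall's theorem, there is a choice $i(E)\in I(E)$ that uses each row at most $m$ times.

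By Lemma 3.2, the number of central equations is at most
$$
\frac{N'}k-\frac{N'}{k^2}+N''\le m .
$$
So we can give them pairwise distinct columns $j(E)$. We then place each dominant equation in a free position of its row.

For each form, let $\lambda_\beta$ be the sum of the variables $y_{j(E)}$ over its central equations $E$ whose exponent $\alpha$ satisfies $\alpha-e_{i(E)}=\beta$.

Suppose that all entries not assigned to central equations vanish. Then each column $j(E)$, with $E$ central, has at most one non-zero entry, in row $i(E)$. Hence $\lambda_\beta(Y_i)=Y_{i,j(E)}$ if the equation $E$ with exponent $\beta+e_i$ has $i(E)=i$, and $\lambda_\beta(Y_i)=0$ otherwise. So each central equation $E$ reduces to $Y_{i(E),j(E)}=0$. The $km$ forms therefore have no common non-zero solution. ∎

**Proposition 3.4.** *If $\mathbf d$ is admissible and $N'\ge k^2N''$, then*
$$
\mathcal N^{\max}_{\mathbf d}\ge\prod_{f_r\text{ large}}\Big(\frac{d_r}{6k}\Big)^{N_{d_r}}.
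$$

*Proof.* Take each $P_\alpha$ to be a product of $\mu(\alpha)-1$ affine functions with independent coefficients. Every selection is regular. To see this, specialize the linear part of the factor selected in $E$ to $y_{j(E)}$ and apply Lemma 3.3; here there are no unassigned entries, since $km=N$. The number of selections is $\prod\Pi(d_r)$, the product over the large forms. Now apply Lemmas 2.2 and 3.2. ∎

## 4. Many forms of the same degree

In Section 3 an equation used only $\mu(\alpha)-1$ of its $d$ possible factors. With many forms we can use all $d$ of them. Each form will involve the $k$ rows of $Y$ in $k$ disjoint intervals of columns, which we call windows. The windows move to the right from form to form.

In this section $d\ge2$ is fixed and $g=N_d$.

### 4.1. Windows

Let $b_1<\dots<b_{k-1}$ be elements of $\mathbb Z+\frac12$, and put $b_0=-\infty$, $b_k=+\infty$. For a fixed $M\le m$, the *windows* are
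$$
J_i=\{1\le j\le M:\ b_{i-1}<j<b_i\}.
$$

**Lemma 4.1.** *For $\alpha\in A_d$, $1\le i\le k$ and $1\le a\le\alpha_i$, let $\ell_{\alpha,i,a}$ be a real affine function of the variables $y_j$, $j\in J_i$. There are real forms $f_t$ of degree $d$ with the following property. After the substitution*
$$
Y_{ij}=t^{\,ij}\,Y'_{ij}\qquad(j\le M), \tag{4.1}
$$
*and multiplication by suitable powers of $t$, the polynomials $F_\alpha(f_t;Y)$ converge as $t\to+\infty$ to*
$$
\prod_{i=1}^k\prod_{a=1}^{\alpha_i}\ell_{\alpha,i,a}(Y'_i). \tag{4.2}
$$

The substitution (4.1) does not depend on the windows. So it serves for many forms with different windows at once.

*Proof.* Put $\pi_1=0$ and $\pi_{l+1}=\pi_l-b_l$. As $l$ increases by one, $lj+\pi_l$ changes by $j-b_l$. Hence for $j\in J_i$ the function $l\mapsto lj+\pi_l$ has its unique maximum at $l=i$.

To $\ell_{\alpha,i,a}=c_0+\sum_{j\in J_i}c_jy_j$ associate the linear form
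$$
L_{\alpha,i,a}=c_0\,t^{-\pi_i}u_i+\sum_{j\in J_i}c_j\,t^{-ij-\pi_i}y_j ,
$$
and let $f_t=\sum_\alpha\prod_{i,a}L_{\alpha,i,a}$.

Put $u_l=t^{\pi_l}v_l$. On the plane defined by $Y$ we have $y_j=\sum_l t^{\,lj+\pi_l}Y'_{lj}v_l$. So the restriction of $L_{\alpha,i,a}$ tends to $\ell_{\alpha,i,a}(Y'_i)\,v_i$. The coefficient of $v^\alpha$ in the restriction of $f_t$ therefore tends to (4.2). This coefficient is $t^{\pi\cdot\alpha}F_\alpha(f_t;Y)$. ∎

### 4.2. Auxiliary forms

The moving windows leave some entries undetermined near the two ends of the matrix. A bounded number of further forms will set them to zero. The following lemma rests on the usual Janet decomposition of the set of monomials.

**Lemma 4.2.** *For $\beta\in A_{d-1}$, let $\iota(\beta)=\min\{i:\beta_i>0\}$, and let $\lambda_\beta(y)$ be any real linear form. Then the $g$ functions*
$$
\lambda_\beta(Y_i),\qquad \beta\in A_{d-1},\quad 1\le i\le\iota(\beta),
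$$
*form a model of degree $d$.*

*Proof.* Put $\omega(\beta)=\sum_i i\beta_i$ and $f_\varepsilon=\sum_\beta\varepsilon^{-\omega(\beta)}\lambda_\beta(y)u^\beta$. Then
$$
\varepsilon^{\omega(\alpha)}F_\alpha(f_\varepsilon;Y)=\sum_{i:\ \alpha_i>0}\varepsilon^{i}\lambda_{\alpha-e_i}(Y_i).
$$
The leading term is the one with $i=\iota(\alpha)$. The map $\alpha\mapsto(\alpha-e_{\iota(\alpha)},\iota(\alpha))$ is a bijection from $A_d$ onto the pairs $(\beta,i)$ with $i\le\iota(\beta)$. ∎

The form $\lambda_\beta$ with $\beta=(d-1)e_1$ gives a single condition, on the first row. The lemma also holds after any relabelling of the rows.

Take $k$ forms, one for each cyclic relabelling. Together they impose exactly $g$ conditions on each row. The conditions on a given row involve distinct forms $\lambda_\beta$, and one of these forms occurs in no other condition.

### 4.3. A random walk in a tube

Let $H=\{x\in\mathbb R^k:\sum x_i=0\}$, and define $\rho\in H$ by $\rho_i=i-\frac{k+1}2$. For positive integers $w$ and $R$, put
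$$
h(r)=\sqrt{w^2+\min(r,R-r)},\qquad 0\le r\le R .
$$

**Lemma 4.3.** *Let $S_r$ be a random walk in $H\cap\mathbb Z^k$ starting at $0$. Assume that its steps are independent, identically distributed, bounded and of mean zero, and that they take each of the values $0$ and $e_i-e_j$ with positive probability. For every sufficiently large $w$ there is $C$ such that, for all $R\ge2$, the event*
$$
S_R=0,\qquad \|S_r-(h(r)-w)\rho\|\le\tfrac14h(r)\quad(0\le r\le R) \tag{4.3}
$$
*has probability at least $R^{-C}$.*

*Proof.* Put $\delta=1/(100k)$ and $\Delta_r=S_r-(h(r)-w)\rho$.

The covariance of a step is non-degenerate on $H$. We use Donsker's theorem [Bi], the full support of Brownian motion, and a finite net of vectors $z$. They give $p>0$ and $n_0$ such that
$$
\mathbb P\Big(\max_{q\le n}\Big\|S_q-\frac qn z\Big\|\le\frac{\sqrt n}{200}\Big)\ge p \tag{4.4}
$$
for all $n\ge n_0$ and all $z\in H$ with $\|z\|\le\sqrt{n/\delta}$.

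Start with $r_0=0$. As long as $R-r_j>2\delta h(r_j)^2$, put
$$
n_j=\lfloor\delta h(r_j)^2\rfloor,\qquad r_{j+1}=r_j+n_j .
$$
For large $w$ we have $n_j\ge\max(n_0,\frac12\delta h(r_j)^2)$. From one block $[r_j,r_{j+1}]$ to the next, $h^2$ grows geometrically in the first half of $[0,R]$ and decreases geometrically in the second half. So there are $O(\log R)$ blocks.

Consider one block and write $\bar h=h(r_j)$. On this block $h$ stays within $\delta\bar h$ of $\bar h$, so $(h-w)\rho$ stays within $\bar h/200$ of its initial value. Suppose that $\|\Delta_{r_j}\|\le\bar h/100$. Then
$$
z=(h(r_{j+1})-w)\rho-S_{r_j}
$$
has norm at most $\bar h/50$. Apply (4.4) to the increments on the block. With conditional probability at least $p$, we get $\|\Delta_r\|\le\bar h/25\le h(r)/4$ throughout the block, and
$$
\|\Delta_{r_{j+1}}\|\le\frac{\bar h}{200}\le\frac{h(r_{j+1})}{100}.
$$
Since $\Delta_0=0$, we pass through all the blocks in this way with probability at least $p^{O(\log R)}$.

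Let $r_*$ be the last of the $r_j$. The stopping rule gives $R-r_*\le3\delta w^2$. Hence $\|(h-w)\rho\|\le w/100$ on $[r_*,R]$, and $\|S_{r_*}\|\le w/40$.

If $r_*=0$, we finish with zero steps. Otherwise $R-r_*\ge\delta w^2$. In that case $S_{r_*}$ can be brought to $0$ by at most $kw/80$ steps of the form $e_i-e_j$, none of which increases its norm. For large $w$ there is enough time to do this, and we then continue with zero steps.

This final path satisfies (4.3). Its probability is bounded below independently of $R$, since its length is at most $3\delta w^2$. ∎

### 4.4. Counting the solutions

**Proposition 4.4.** *There are $s_0$ and $C$, depending only on $k$ and $d$, such that for every multiple $s\ge s_0$ of $k$, the multidegree $\mathbf d=(d,\dots,d)$ of length $s$ satisfies*
$$
\mathcal N^{\max}_{\mathbf d}\ge s^{-C}d^{\,sg}.
$$

*Proof.* Fix a large integer $w\ge4(g+k+1)$, and put $v=(k-1)w$. Write $s=k(R+v)$. We use $R$ *rounds* of $k$ forms each, together with $kv$ auxiliary forms. Put $M=Rg+v$, so that $m=M+v(g-1)$.

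*The system.* For round $r$, where $1\le r\le R$, let $b_i(r)\in\mathbb Z+\frac12$ be a nearest half-integer to
$$
b_i^\circ(r)=rg+\frac v2+h(r)\Big(\rho_i+\frac12\Big),\qquad 1\le i\le k-1 .
$$
Denote the resulting windows by $J_{r,i}$. To each form of round $r$ attach the equations (4.2) with these windows. All affine factors have independent coefficients.

The auxiliary forms make up $v$ cyclic families as in §4.2. They impose $vg$ conditions on each row, which we choose as follows.

- In row $i$ there are exactly $v$ columns $j\le M$ outside the interval
$$
(i-1)w<j\le(i-1)w+Rg. \tag{4.5}
$$
We use the $v$ single conditions on this row to set these $v$ entries to zero.
- For the other $v(g-1)$ conditions on each row, we take the $\lambda_\beta$ to be generic linear forms in the last $v(g-1)$ variables $y_j$. They force the last $v(g-1)$ columns to vanish.

The zero set of these auxiliary equations is a coordinate subspace, and the equations keep their form under (4.1).

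First apply Lemma 4.1 with $t$ large. Then fix $t$ and apply Lemma 4.2 with $\varepsilon$ small. Together with Lemmas 2.1 and 2.2, this shows that $\mathcal N^{\max}_{\mathbf d}$ is at least the number of regular selections of the system just described.

*Selections as a random walk.* There are $d^{kRg}$ selections. Choose one uniformly at random. Let $\xi_r\in\mathbb Z^k$ record how many of the factors selected in round $r$ belong to each row.

The vectors $\xi_r$ are independent and identically distributed. By symmetry their mean is $g\mathbf 1$. The value $g\mathbf 1$ itself occurs: make any selection in one form, and use its cyclic shifts in the other forms of the round.

The value $g\mathbf 1+e_i-e_j$ also occurs. In the previous construction, we may assume that the first form selects row $j$ at $\alpha=(d-1)e_i+e_j$; now switch this one choice to row $i$.

Hence Lemma 4.3 applies to $S_r=\sum_{q\le r}(\xi_q-g\mathbf 1)$.

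*Selections satisfying (4.3) are regular.* Put
$$
p_i(r)=(i-1)w+\sum_{q\le r}\xi_{q,i}=rg+\frac v2+w\rho_i+S_{r,i}.
$$
By (4.3),
$$
\Big|p_i(r)-rg-\frac v2-h(r)\rho_i\Big|\le\frac{h(r)}4 .
$$
We also have $h\ge w$ and $|h(r)-h(r-1)|\le1$. Therefore
$$
b_i^\circ(r)-p_i(r)\ge\frac w4\ge1,\qquad
p_{i+1}(r-1)-b_i^\circ(r)\ge\frac w4-g-k\ge1 .
$$
So the columns $j$ with $p_i(r-1)<j\le p_i(r)$ all lie in $J_{r,i}$.

There are $\xi_{r,i}$ such columns. Specialize the linear parts of the $\xi_{r,i}$ factors selected in row $i$ during round $r$ to the corresponding coordinates. Since $S_R=0$, each column in (4.5) is used exactly once in row $i$. The auxiliary equations determine all the other entries. Thus the selection is regular.

By Lemma 4.3,
$$
\mathcal N^{\max}_{\mathbf d}\ge R^{-C}d^{kRg}=R^{-C}d^{-kvg}\,d^{\,sg}.
$$
The factor $d^{-kvg}$ is a constant, and is absorbed by increasing $C$. ∎

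## 5. Proof of Theorem 1.1

Part (1) follows from (1.1) and Proposition 3.4, applied to a single large form.

For the other statements, fix $D\ge3k^2$. Call a form large if its degree exceeds $D$, and small otherwise. Below, the positive constants $c$ and $C$ depend only on $k$ and $D$.

Suppose that a degree $d\le D$ occurs $s_d$ times, with $s_d\ge s_0(k,d)+2k$. Split off a block of forms of degree $d$ whose length is the largest multiple of $k$ not exceeding $s_d-k$. Do this for each such $d$, and call the remaining multidegree $\mathbf d'$.

Then $\mathbf d'$ is admissible. Indeed, each block contributes a multiple of $k$ to $N$, and at least $k$ forms remain whenever a block is removed. Moreover, $\mathbf d'$ contains a bounded number of small forms. By Lemma 2.1(3) and Proposition 4.4,
$$
\frac{\mathcal N^{\max}_{\mathbf d}}{\mathcal B_{\mathbf d}}\ge N^{-C}\,\frac{\mathcal N^{\max}_{\mathbf d'}}{\mathcal B_{\mathbf d'}}. \tag{5.1}
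$$

Let $N'$ and $N''$ be the contributions of the large and small forms of $\mathbf d'$. The number $N''$ is bounded. There are two cases.

- If $N'\ge k^2N''$, Proposition 3.4 gives $\mathcal N^{\max}_{\mathbf d'}\ge c\,(6k)^{-N'}\mathcal B_{\mathbf d'}$.
- Otherwise $N'$ is bounded too, and hence so is $\mathcal B_{\mathbf d'}$. The same inequality then follows from Lemma 2.1(2).

Combining this with (5.1), we obtain
$$
\mathcal N^{\max}_{\mathbf d}\ge c\,N^{-C}(6k)^{-N'}\mathcal B_{\mathbf d}. \tag{5.2}
$$

If all degrees are at most $D$, then $N'=0$. After increasing $C$, this proves part (2).

In general, $\log\mathcal B_{\mathbf d}\ge N'\log D$ and $\log\mathcal B_{\mathbf d}\ge N\log2$. So (5.2) gives
$$
\liminf_{N\to\infty}\frac{\log\mathcal N^{\max}_{\mathbf d}}{\log\mathcal B_{\mathbf d}}\ge1-\frac{\log 6k}{\log D}.
$$
Letting $D\to\infty$ and using (1.1) completes the proof. ∎

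Corollary 1.2 follows from part (1), since $N_d=d^{k-1}/(k-1)!+O(d^{k-2})$.

## 6. Concluding remarks

### 6.1. Intersections of quadrics

*Proof of Theorem 1.3.* Here $s\ge2$, so there are $m+k>2k$ variables. Let $\sigma$ be the Schubert class of the partition $(k,k-1,\dots,1)$. The top Chern class of the second symmetric power of the dual tautological bundle is $2^k\sigma$ [F2, Example 14.7.15]. Hence
$$
\mathcal N^{\mathbb C}_{\mathbf d}=2^{ks}\int\sigma^s .
$$

Independent linear forms $a_1,b_1,\dots,a_k,b_k$ define a Schubert variety $\Omega(a,b)$ of class $\sigma$. It consists of the planes on which $a_1,b_1,\dots,a_{i-1},b_{i-1},a_i$ have rank at most $i-1$, for every $i$. Consider the chart where $b_1,\dots,b_k$ are coordinates on the plane, and write $a_i=\sum_jZ_{ij}b_j$ there. In this chart $\Omega(a,b)$ is given by
$$
Z_{ij}=0\qquad(j\ge i). \tag{6.1}
$$

By Vakil's theorem [V], every Schubert problem on a Grassmannian has a real instance that is transversal and has only real solutions. So there are $s$ tuples of real forms $(a^r,b^r)$ for which the varieties $\Omega(a^r,b^r)$ meet transversally in $\int\sigma^s$ real points.

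Put $p_i^r=a_i^r+\tau b_i^r$ and $q_i^r=a_i^r-\tau b_i^r$. For each $r$, there are $2^k$ ways of ordering the $k$ pairs $\{p_i^r,q_i^r\}$. They give $2^k$ distinct Schubert varieties, whose flags all tend to the original flag as $\tau\to0$. For small $\tau\ne0$, each of the $2^{ks}$ resulting Schubert problems therefore has $\int\sigma^s$ simple real solutions.

This remains true after a small generic real perturbation of the forms. By Kleiman's transversality theorem [K], we may then assume that the solutions of different problems are distinct, and that each solution lies in the charts (6.1) of its own problem.

Now take the quadrics
$$
f_r=\sum_{i=1}^k\varepsilon^{i}p_i^rq_i^r .
$$
Fix one of the solutions and an index $r$, and rename the ordered pairs belonging to this solution as $(a_i,b_i)$. On the plane,
$$
f_r=\sum_{i,j}\varepsilon^iZ_{ij}b_ib_j .
$$
The coefficient of $b_i^2$ is $\varepsilon^iZ_{ii}$. For $i<j$, the coefficient of $b_ib_j$ is $\varepsilon^iZ_{ij}+\varepsilon^jZ_{ji}$. After division by $\varepsilon^i$, these equations tend to (6.1).

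So for small $\varepsilon$ all $2^{ks}\int\sigma^s$ solutions deform to simple real planes on $f_1=\dots=f_s=0$. ∎

### 6.2. Components of real Fano varieties

*Proof of Theorem 1.4.* Choose a real chart that meets every component of the real Fano variety. In it the variety is defined by equations of degree at most $d$ in $\mathbb R^{km}$. By Milnor's bound [Mi], it has at most $d(2d-1)^{km-1}$ components. This proves the upper bound.

For the lower bound, apply Lemma 3.3 to a single large form. Let $c_i$ be the number of unassigned entries in row $i$, so that $\sum c_i=km-N_d$. Put $n=\lfloor(d-1)/2\rfloor$.

For each $i$, take $c_i+1$ polynomials $Q_{i,0},\dots,Q_{i,c_i}$ in $y$, each a product of $n$ generic affine functions. In the system of Proposition 3.4, replace the dominant equation with $\alpha=de_i$ by the $c_i+1$ equations $Q_{i,l}(Y_i)=0$.

The new system is square. By Lemma 3.3, all its selections are regular. So it has at least
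$$
\Pi(d)\,(d-1)^{-k}\,n^{\,k+km-N_d}\ \ge\ 3^{-k}\Big(\frac d{6k}\Big)^{km}\ \ge\ \Big(\frac d{8k}\Big)^{km}
$$
simple real zeros. Here we used $n\ge(d-1)/3\ge d/6k$ and $m\ge4$.

Now replace the equations $Q_{i,l}(Y_i)=0$ by the single equation
$$
\sum_{l=0}^{c_i}Q_{i,l}(Y_i)^2=\eta^2 ,
$$
for each $i$. Its degree is at most $d-1=\mu(de_i)-1$, so by Lemma 3.1 the resulting system is a model of degree $d$.

Near each of the simple zeros found above, the functions of the square system are local coordinates. Choose disjoint small balls around these zeros. For small $\eta>0$, the real zero set of the model meets each ball in a product of spheres, which is cut out transversally and lies in the interior of the ball.

This persists under small perturbations of the equations. It therefore holds for a nearby generic real hypersurface, which is smooth and has a smooth Fano variety by [DM]. Each ball then contains a connected component of its real Fano variety. ∎

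### 6.3. What remains open

Theorem 1.1 leaves a gap between the real and complex counts. It is a factor of at most $(6k)^N$ for hypersurfaces of large degree, and a polynomial factor for bounded degrees. Closing it would settle Fulton's question for Fano problems exactly. The first step would be to decide whether $(\mathcal N^{\max}_d/\mathcal N^{\mathbb C}_d)^{1/N}\to1$ for hypersurfaces.

Our constructions give no lower bound for the minimal number of real planes. In particular, they do not address the conjecture of [FK2, §5.3] on signed counts of planes of higher dimension.

## References

- **[BLLP]** S. Basu, A. Lerario, E. Lundberg, C. Peterson, *Random fields and the enumerative geometry of lines on real and complex hypersurfaces*, Math. Ann. 374 (2019), 1773–1810.
- **[Bi]** P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
- **[Br]** T. Brazelton, *Lines on real quintic threefolds*, arXiv:2612.35222.
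- **[DM]** O. Debarre, L. Manivel, *Sur la variété des espaces linéaires contenus dans une intersection complète*, Math. Ann. 312 (1998), 549–574.
- **[FK1]** S. Finashin, V. Kharlamov, *Abundance of real lines on real projective hypersurfaces*, Int. Math. Res. Not. (2013), 3639–3646.
- **[FK2]** S. Finashin, V. Kharlamov, *Abundance of 3-planes on real projective hypersurfaces*, arXiv:1410.3871.
- **[F1]** W. Fulton, *Introduction to Intersection Theory in Algebraic Geometry*, CBMS Regional Conf. Ser. 54, AMS, 1984.
- **[F2]** W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
- **[GM]** D. Grünberg, P. Moree, *Sequences of enumerative geometry: congruences and asymptotics* (with an appendix by D. Zagier), Experiment. Math. 17 (2008), 409–426.
- **[HK]** S. Hashimoto, B. Kadets, *38406501359372282063949 & all that: Monodromy of Fano problems*, arXiv:2002.04580.
- **[HSS]** B. Huber, F. Sottile, B. Sturmfels, *Numerical Schubert calculus*, J. Symbolic Comput. 26 (1998), 767–788.
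- **[K]** S. Kleiman, *The transversality of a general translate*, Compositio Math. 28 (1974), 287–297.
- **[MM]** R. McKelvey, A. McLennan, *The maximal number of regular totally mixed Nash equilibria*, J. Econom. Theory 72 (1997), 411–425.
- **[Mi]** J. Milnor, *On the Betti numbers of real varieties*, Proc. Amer. Math. Soc. 15 (1964), 275–280.
- **[MTV]** E. Mukhin, V. Tarasov, A. Varchenko, *The B. and M. Shapiro conjecture in real algebraic geometry and the Bethe ansatz*, Ann. of Math. 170 (2009), 863–881.
- **[OT]** C. Okonek, A. Teleman, *Intrinsic signs and lower bounds in real algebraic geometry*, J. Reine Angew. Math. 688 (2014), 219–241.
- **[RTV]** F. Ronga, A. Tognoli, T. Vust, *The number of conics tangent to five given conics: the real case*, Rev. Mat. Univ. Complut. Madrid 10 (1997), 391–421.
- **[So]** F. Sottile, *Enumerative real algebraic geometry*, DIMACS Ser. 60, AMS, 2003; arXiv:math/0107179.
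- **[St]** B. Sturmfels, *Viro's theorem for complete intersections*, Ann. Scuola Norm. Sup. Pisa (4) 21 (1994), 377–386.
- **[V]** R. Vakil, *Schubert induction*, Ann. of Math. 164 (2006), 489–512.
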